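\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BF{\mathbb F}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\lk{\mathrm{lk}}
\def\pos{\mathrm{pos}}
\def\hab{\widehat{\BZ[q]}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{From symmetric links to skein homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Key words and phrases}: links, 3-manifolds, Kauffman bracket,
skein module, skein homology, torsion, periodic links, Habiro ring.}

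\begin{abstract}
Bullock, Frohman and Kania-Bartoszy\'nska extended the Kauffman bracket skein module to a homology theory $K_n(M)$ and asked for its value on the 3-sphere. We prove that $K_1(S^3)$ is free of rank two, and that $K_n(M)$ is not finitely generated for any 3-manifold $M$ and any $n\geq 2$. We also determine the skein homology of $S^3$ in all degrees over fields of positive characteristic, apart from at most four values of the parameter. The ranks in characteristic zero for $n \geq 2$ remain open.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}
\label{sec.intro}

\subsection{Skein modules and their syzygies}

The Kauffman bracket skein module of an oriented 3-manifold $M$, due to Przytycki~\cite{Przytycki} and Turaev~\cite{Turaev}, is a module over $R=\BZ[A^{\pm1}]$ with a very large presentation. There is a generator for every framed link in $M$, and a relation for every ball in which a link looks like a crossing. The module itself is small. It equals $R$ when $M=S^3$, by Kauffman~\cite{Kauffman}, and it has finite rank when $M$ is closed, by Gunningham--Jordan--Safronov~\cite{GJS}.

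In 1997, Bullock, Frohman and Kania-Bartoszy\'nska~\cite{BFK} continued this presentation to a chain complex, whose $n$-chains are links with $n$ disjoint crossing balls. Its homology $K_n(M)$ is called \emph{skein homology}. The module $K_0(M)$ is the skein module. The module $K_1(M)$ consists of the linear dependencies among skein relations, modulo those which say that two crossings can be resolved in either order, and the higher modules record higher syzygies.

Their paper shows by examples that the theory is not concentrated in degree zero, and ends by asking what $K_n(S^3)$ is, and how $K_n(M)$ reflects the topology of $M$. The calculation of skein homology is also Problem 4.6 of Ohtsuki's list~\cite{Ohtsuki}. We know of no earlier determination of $K_n(M)$ for any $M$ and any $n\geq1$.

\subsection{Our results}
\label{sub.results}

All manifolds are connected and oriented. If $k$ is a field with a chosen nonzero element $A$, we write $K_n(M;k)$ for skein homology with coefficients in $k$. Our first theorem says that the second Reidemeister move accounts for all of the first homology of $S^3$.

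\begin{theorem}
\label{thm.1}
\begin{itemize}
\item[(a)] $K_1(S^3)$ is a free $R$-module of rank $2$. A basis is given by the two planar closures of the second Reidemeister move. Moreover, $K_1(S^3;k)\cong k^2$ for every $k$ and $A$.
\item[(b)] For every compact surface $\Sigma$, we have
$$
K_1(\Sigma\times[0,1];\BQ(A))\cong K_0(\Sigma\times[0,1];\BQ(A))^{2}.
$$
\end{itemize}
\end{theorem}

From degree two on, finite generation fails for every manifold.

\begin{theorem}
\label{thm.2}
Let $M$ be a 3-manifold and $n\geq2$.
\begin{itemize}
\item[(a)] The $R$-module $K_n(M)$ is not finitely generated.
\item[(b)] If $M$ is an integer homology sphere, then for every prime $p$ the module $K_n(M)$ contains a direct sum of infinitely many copies of $R/(p)$.
\item[(c)] Let $k$ be a field of characteristic $p>0$, and let $A\in k^\times$ satisfy
\be
\label{good}
A^4\neq-1 \quad\text{if $p$ is odd},\qquad A^3\neq1\quad\text{if $p=2$}.
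\ee
If $K_0(M;k)\neq0$, then $K_n(M;k)$ is infinite dimensional.
\end{itemize}
\end{theorem}

The chain groups are countably generated, so the two theorems answer the question about $S^3$ in positive characteristic, for instance over $\BF_p(A)$.

\begin{corollary}
\label{cor.1}
If $k$ has positive characteristic and $A$ satisfies~\eqref{good}, then
\be
\dim_k K_n(S^3;k)=
\begin{cases}
1 & n=0,\\
2 & n=1,\\
\aleph_0 & n\geq2.
\end{cases}
\ee
\end{corollary}

The classes in Theorem~\ref{thm.2} come from symmetry. A rotation of a link diagram carries the skein relation at one crossing to the skein relation at another, and this coincidence produces a 2-cycle of finite order. We detect it with a cocycle which searches a link for a cyclic chain of components, measures the distance between two crossing balls along that chain, and evaluates the rest of the link in the skein module. For part (b) we need these values to be non-torsion modulo $p$. This follows from the map of Garoufalidis--L\^e~\cite{GL} from the skein module to the Habiro ring.

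Our results fall short of a full calculation over $R$. The new classes are torsion, and in characteristic zero we obtain only the bound
\be
\label{rank}
\operatorname{rank} K_n(M)\geq 2^n \operatorname{rank} K_0(M),
\ee
proved in Section~\ref{sub.two}. For $S^3$ it is an equality when $n\leq1$.

\begin{question}
What is the rank of $K_n(S^3)$ for $n\geq2$? Is it finite?
\end{question}

\section{Basics}
\label{sec.basics}

\subsection{The skein complex}
\label{sub.complex}

In this section we recall the complex of~\cite{BFK} and fix our conventions. Let $\delta=-A^2-A^{-2}$. Links are unoriented, framed by a normal vector field, and possibly empty.

A \emph{crossing ball} of a link $L\subset M$ is a ball with an equatorial disc, inside which $L$ is the standard crossing over that disc, with framing pointing upward. The four ends of the crossing are not labeled. An \emph{$n$-configuration} $X$ is a link with an ordered list $B_1,\dots,B_n$ of disjoint crossing balls, taken up to ambient isotopy. The module $C_n(M)$ is generated over $R$ by the $n$-configurations, with the relations
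\be
\label{circle}
X\sqcup\bigcirc=\delta X .
\ee
Here $\bigcirc$ is a $0$-framed unknot in a ball disjoint from $X$.

A crossing ball has three \emph{states}: the crossing $\times$ itself, its $A$-smoothing $0$, and its $A^{-1}$-smoothing $\infty$. Their weights are
\be
w(\times)=1,\qquad w(0)=-A,\qquad w(\infty)=-A^{-1}.
\ee
Let $\partial_iX$ be the weighted sum of the three $(n-1)$-configurations obtained by putting $B_i$ in one of its states and removing it from the list. Then
\be
\partial=\sum_{i=1}^n(-1)^{i-1}\partial_i
\ee
satisfies $\partial^2=0$, and one defines
$$
K_n(M)=H_n(C_*(M)),\qquad K_n(M;k)=H_n(C_*(M)\otimes_Rk).
$$
Thus $K_0(M)$ is the skein module, and $K_0(M;k)=K_0(M)\otimes_Rk$. We write $[L]$ for the class of a link in $K_0(M)$, and identify $K_0(S^3)$ with $R$ by $[\emptyset]=1$.

For $\ve\in\{\times,0,\infty\}^n$, let $X_\ve$ denote the link obtained by putting each $B_i$ in the state $\ve_i$, and let $w(\ve)=\prod_i w(\ve_i)$.

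\begin{remark}
If framings are recorded by annuli, the two sides of an equatorial disc are no longer distinguished. This does not affect our proofs. Our cycles and boundaries are given by diagrams, and our cocycles depend only on the links $X_\ve$ and on which of their components meet which balls.
\end{remark}

\subsection{Products and evaluations}
\label{sub.product}

Given an $n$-configuration $X$ in $M$ and a configuration $Y$ in $S^3$, let $X\cdot Y$ be obtained by placing $Y$ in a small ball disjoint from $X$ and listing its crossing balls last. This product is bilinear and satisfies
\be
\label{leibniz}
\partial(X\cdot Y)=\partial X\cdot Y+(-1)^nX\cdot\partial Y .
\ee

For $\ve\in\{0,\infty\}^n$, define
\be
f_\ve:C_n(M)\longrightarrow K_0(M),\qquad f_\ve(X)=[X_\ve].
\ee
If $X$ is an $(n+1)$-configuration, each $f_\ve(\partial_iX)$ is a skein relation, hence zero. So $f_\ve$ is defined on $K_n(M)$. These maps are multiplicative with respect to the product.

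\subsection{Two functionals on the skein module}
\label{sub.functionals}

The first functional exists for every $M$. When $A=-1$, the assignment
\be
\label{trivial}
L\longmapsto(-2)^{\#L},
\ee
where $\#L$ is the number of components, is well defined on the skein module. Indeed, the three links of a skein relation have $m,m,m+1$ components in some order, and $\delta=-2$. The empty link is sent to $1$.

The second uses the Habiro ring
$$
\hab=\varprojlim\,\BZ[q]/((1-q)\cdots(1-q^m)).
$$
Let $M$ be an integer homology sphere and $q=A^4$. Garoufalidis and L\^e~\cite[Thm.1.1]{GL} construct an $R$-linear map
$$
\varphi_M:K_0(M)\longrightarrow\hab\otimes_{\BZ[q^{\pm1}]}R .
$$
It sends the empty link to Habiro's unified invariant of $M$, an element of $\hab$ whose value at $q=1$ is $1$~\cite{Habiro}.

\begin{lemma}
\label{lem.empty}
If $M$ is an integer homology sphere and $p$ is a prime, then $[\emptyset]\neq0$ in $K_0(M;\BF_p(A))$.
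\end{lemma}

\begin{proof}
The substitution $A=1+t$ sends $(1-q)\cdots(1-q^m)$ to a multiple of $t^m$. It therefore defines a ring homomorphism from the target of $\varphi_M$ to $\BF_p[[t]]$, under which $\varphi_M(\emptyset)$ has constant term $1$. The same substitution embeds $\BF_p(A)$ in $\BF_p((t))$. We obtain an $\BF_p(A)$-linear map $K_0(M;\BF_p(A))\to\BF_p((t))$ which does not vanish on $[\emptyset]$.
\end{proof}

\section{The first homology}
\label{sec.first}

In this section we prove Theorem~\ref{thm.1} and the bound~\eqref{rank}.

\subsection{Two cycles}
\label{sub.two}

Consider tangles with two top and two bottom ends. Let $1$ be the identity, $e$ the cup-cap, and $\s$ the crossing whose $0$-smoothing is $1$. Then the $0$-smoothing of $\s^{-1}$ is $e$. We underline a crossing which is enclosed in a crossing ball, and put
\be
\label{z}
z=\underline{\s}\,\s^{-1}+(A+A^{-1}e)\,\underline{\s^{-1}} .
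\ee
We have $\s\s^{-1}=1$ by an isotopy and $e^2=\delta e$ by~\eqref{circle}. Hence
$$
\partial z=\s\s^{-1}-(A+A^{-1}e)(Ae+A^{-1})=0 .
$$
Smoothing the underlined crossing and applying the skein relation gives
$$
f_0(z)=A^{-1}+(A-A^{-3})e,\qquad f_\infty(z)=A+(A^{-1}-A^3)e .
$$

Let $z_1$ be the braid closure of $z$ and let $z_2$ be its plat closure. Both are cycles in $C_1(S^3)$. The first closure sends $(1,e)$ to $(\delta^2,\delta)$ and the second sends it to $(\delta,\delta^2)$, so
\be
\label{matrix}
\begin{pmatrix} f_0(z_1)&f_\infty(z_1)\\ f_0(z_2)&f_\infty(z_2)\end{pmatrix}
=\delta\begin{pmatrix}-2A^{-3}&-2A^3\\ A^{-1}-A^3+A^{-5}&\;A-A^{-3}+A^5\end{pmatrix}.
\ee
The determinant is $-2\delta^2(A^6-A^{-6})\neq0$. Thus $z_1,z_2$ are linearly independent in $K_1(S^3)$.

More generally, by~\eqref{leibniz} the cycles $L\cdot z_{i_1}\cdots z_{i_n}$ define a map $K_0(M)^{2^n}\to K_n(M)$. Its composition with the $2^n$ maps $f_\ve$ is the $n$-th tensor power of the matrix~\eqref{matrix}. So it is injective over $\BQ(A)$, which proves~\eqref{rank}.

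\subsection{The 3-sphere}
\label{sub.sphere}

To show that $z_1,z_2$ generate, we repeat Kauffman's proof of the invariance of his bracket~\cite{Kauffman} one degree higher.

Let $\overline C_1=C_1(S^3)/\partial C_2(S^3)$. Diagrams are drawn on $S^2$ and have the blackboard framing. For crossings $x,y$ of a diagram $D$, let $(D;x)$ and $(D;x,y)$ be the configurations with crossing balls at those crossings, and let $D^x_0,D^x_\infty$ be the two smoothings at $x$.

Every 1-configuration has the form $(D;x)$. To see this, make the ball small and its disc horizontal, put the rest of the link in general position, and correct the framing by adding curls.

\begin{lemma}
\label{lem.s}
There is a unique function $s$ from diagrams to $\overline C_1$ which vanishes on crossingless diagrams and satisfies
\be
\label{srec}
s(D)=(D;x)+A\,s(D^x_0)+A^{-1}s(D^x_\infty)
\ee
for every crossing $x$ of $D$. Adding a crossingless circle to $D$ multiplies $s(D)$ by $\delta$.
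\end{lemma}

\begin{proof}
We use induction on the number of crossings, and must show that the right side of~\eqref{srec} does not depend on $x$. Let $y\neq x$. Expand the right side for $x$ once more at $y$, and the right side for $y$ once more at $x$. The terms in which both crossings are smoothed agree. The remaining terms differ by
$$
\partial_2(D;x,y)-\partial_1(D;x,y)=-\partial(D;x,y),
$$
which is zero in $\overline C_1$. The last assertion follows from~\eqref{circle} by the same induction.
\end{proof}

Let $Z\subset\overline C_1$ be the span of $z_1$ and $z_2$.

\begin{lemma}
\label{lem.inv}
The class of $s(D)$ in $\overline C_1/Z$ depends only on the framed link of $D$.
\end{lemma}

\begin{proof}
Two diagrams of a framed link are related by the second and third Reidemeister moves, and by the move which replaces a curl with the curl of the same sign on the other side of the strand. Let $D,D'$ differ by one of these moves inside a disc.

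If $x$ is a crossing outside the disc, then $(D;x)=(D';x)$. By~\eqref{srec} and induction we may therefore assume that there are no crossings outside the disc. By Lemma~\ref{lem.s} we may also assume that there are no circles outside it.

For the second move, rotate the disc so that $D$ is a closure of $\s\s^{-1}$ and $D'$ is crossingless. Expanding at $\s$ first, we find that $s(D)$ is the corresponding closure of~\eqref{z}. There are two crossingless closures, so $s(D)-s(D')$ is $z_1$ or $z_2$.

For the curl move, $D$ and $D'$ are knot diagrams with one crossing and the same writhe. They are isotopic on $S^2$, so $s(D)=s(D')$.

For the third move, let $x$ be the crossing of the two lower strands. The top strand passes over the crossing ball at $x$, so $(D;x)=(D';x)$. Corresponding smoothings of $D$ and $D'$ at $x$ differ by an isotopy of $S^2$ or by two second moves. Now apply~\eqref{srec} and the case of the second move.
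\end{proof}

By the two lemmas, $s$ induces a linear map $C_0(S^3)\to\overline C_1/Z$. Equation~\eqref{srec} says that $s\circ\partial$ is the projection $\overline C_1\to\overline C_1/Z$. So every 1-cycle lies in $Z$, and $K_1(S^3)=Z\cong R^2$.

We now have an exact sequence
$$
0\longrightarrow R^2\longrightarrow\overline C_1\longrightarrow C_0(S^3)\longrightarrow R\longrightarrow0 .
$$
By the uniqueness of the split decomposition of a link, $C_0(S^3)$ is free on the framed links with no split $0$-framed unknot. Hence the sequence splits, and it stays exact after tensoring with $k$. Since $K_1(S^3;k)$ is the kernel of $\overline C_1\otimes k\to C_0(S^3)\otimes k$, this proves Theorem~\ref{thm.1}(a).
\qed

\subsection{Thickened surfaces}
\label{sub.surfaces}

Let $M=\Sigma\times[0,1]$, and use coefficients in $\BQ(A)$. By Section~\ref{sub.two}, it suffices to show that the cycles $L\cdot z_1$ and $L\cdot z_2$ span the first homology.

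The arguments of Section~\ref{sub.sphere} apply to diagrams on $\Sigma$, except that only contractible circles can be removed and a move has many crossingless closures. They show that the first homology is spanned by cycles $\zeta\cup E$ of the following kind. The cycle $\zeta$ lies in a 3-ball $B$, and is either $z$ or the difference of the two underlined curls of a curl move. The tangle $E$ lies outside $B$.

The class of $\zeta\cup E$ satisfies the skein relations in $E$. Indeed, if we put a second crossing ball on $E$, the boundary of the resulting 2-chain is that relation up to sign, because $\partial\zeta=0$.

We finish with the standard argument for cutting a skein along a sphere; compare~\cite{Przytycki:sum}. Let the $m$ strands leaving $B$, where $m=2$ or $4$, run in parallel for a short distance. Let $\omega$ be the element of the Temperley--Lieb algebra on these strands given by one loop around all of them. Decomposing into Jones--Wenzl idempotents (see~\cite[Ch.13--14]{Lickorish}) gives orthogonal idempotents $P_j$, for $j=0,2,\dots,m$, with
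$$
1=\sum_jP_j,\qquad \omega P_j=-(A^{2j+2}+A^{-2j-2})P_j .
$$
Here $P_0$ is a combination of diagrams with no through strands.

The loop can be slid off over $B$, so inserting it multiplies the class by $\delta$. Therefore inserting $P_j$ with $j>0$ gives zero, and inserting $P_0$ does not change the class. This writes $\zeta\cup E$ as a combination of products $L\cdot\zeta'$, where $\zeta'$ is a 1-cycle in $S^3$. By part (a), $\zeta'$ is homologous to a combination of $z_1$ and $z_2$. This proves Theorem~\ref{thm.1}(b).
\qed

\section{The higher homology}
\label{sec.higher}

In this section we prove Theorem~\ref{thm.2}. We fix a prime $p$. For each integer $N\geq3$ we construct a 2-cocycle $c_N$ and a 2-cycle $u_N$, and then pass to higher degrees.

\subsection{Necklaces and cocycles}
\label{sub.cocycles}

Two disjoint null-homologous knots in $M$ have a linking number, whose absolute value does not depend on their orientations.

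An \emph{$N$-necklace} is a link $\Lambda$ with $6p$ null-homologous components which can be labeled $\Lambda_a$, for $a\in\BZ/6p$, so that
\be
\label{pattern}
|\lk(\Lambda_a,\Lambda_{a+1})|=
\begin{cases}
1& a\equiv0 \bmod 3,\\
2& a\equiv1 \bmod 3,\\
N& a\equiv2 \bmod 3,
\end{cases}
\ee
and all other pairs of components have linking number zero. Since $1,2,N$ are distinct, the labeling is unique up to adding a multiple of $3$ to all labels.

Let $X$ be a configuration, let $\Lambda$ be a labeled $N$-necklace which is a sublink of some $X_\ve$, and let $B$ be a crossing ball of $X$ which meets $\Lambda$. Then $B$ meets one or two components of $\Lambda$. Call their labels $a$ and $b$, with $a=b$ in the first case, and order them so that $b-a\in\{0,1,\dots,3p\}$ modulo $6p$. Define
\be
\pos_\Lambda(B)=\lfloor a/3\rfloor\in\BZ/p .
\ee
The order of two distinct labels is ambiguous only if $b-a=3p$, and then both choices give the same value. A change of labeling adds the same constant to the positions of all balls. So the difference of two positions is independent of the labeling.

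Call $\Lambda$ \emph{full} if it meets every crossing ball of $X$. For a 2-configuration $X$, define
\be
\label{cN}
c_N(X)=\sum_{\ve}w(\ve)\sum_{\Lambda}
\bigl(\pos_\Lambda(B_2)-\pos_\Lambda(B_1)\bigr)\,[X_\ve\setminus\Lambda]
\;\in\; K_0(M)/pK_0(M),
\ee
where $\ve\in\{\times,0,\infty\}^2$ and $\Lambda$ runs over the full $N$-necklaces in $X_\ve$. A split unknot belongs to no necklace, so $c_N$ respects~\eqref{circle} and is a linear map on $C_2(M)$.

\begin{lemma}
\label{lem.cocycle}
We have $c_N\circ\partial=0$.
\end{lemma}

\begin{proof}
Let $X$ be a 3-configuration. Then $c_N(\partial_iX)$ is a sum over $\ve\in\{\times,0,\infty\}^3$, and over the necklaces $\Lambda\subset X_\ve$ which meet the two balls other than $B_i$.

Fix the states of those two balls, and consider the necklaces which miss $B_i$. They are the same for the three states of $B_i$, and so are the positions of the other two balls. For each such $\Lambda$, the three links $X_\ve\setminus\Lambda$ form a skein triple, so
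$$
\sum_{\ve_i}w(\ve_i)[X_\ve\setminus\Lambda]=0 .
$$
Hence only the necklaces which meet all three balls contribute.

For such a necklace, put $t_i=\pos_\Lambda(B_i)$. Its contribution to $c_N(\partial X)$ is $w(\ve)[X_\ve\setminus\Lambda]$ times
$$
(t_3-t_2)-(t_3-t_1)+(t_2-t_1)=0 . \qedhere
$$
\end{proof}

The graph of nonzero linking numbers of a necklace is connected. So if a necklace in a state of a product meets one of the factors placed in a small ball, it lies entirely in that factor. In particular, for links $L\subset M$ and $L'\subset S^3$, and for $Y\in C_2(S^3)$,
\be
\label{cprod}
c_N(L\cdot Y\cdot L')=c_N(Y)\,[L']\,[L],
\ee
where $c_N(Y)\in R/(p)$ and $[L']\in R$.

\subsection{Cycles from a rotation}
\label{sub.cycles}

Arrange $6p$ circles in a ring around the origin of the plane, and clasp each one with the next in a twist region. Let the numbers of crossings in these regions be $2,4,2N$, repeated $2p$ times. This is a diagram $D_N$ of an $N$-necklace, with $4p(N+3)$ crossings.

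We draw $D_N$ so that it is invariant under a rotation $g$ of order $2p$ which adds $3$ to the labels. The group generated by $g$ acts freely on the crossings.

For distinct crossings $x_1,\dots,x_n$ of $D_N$, define
$$
\la x_1,\dots,x_n\ra\in C_n(S^3)
$$
by putting crossing balls at $x_1,\dots,x_n$, and replacing \emph{every other} crossing by the weighted sum of its three states. By construction,
\be
\label{words}
\partial\la x_1,\dots,x_n\ra=\sum_{i=1}^n(-1)^{i-1}\la x_1,\dots,\widehat{x_i},\dots,x_n\ra .
\ee
In other words, we have a chain map from the complex of injective words~\cite{Farmer} on the set of crossings. The rotation $g$ is realized by an isotopy of $S^3$, so
\be
\label{ginv}
\la gx_1,\dots,gx_n\ra=\la x_1,\dots,x_n\ra .
\ee
Choose a crossing $x$ and put
\be
u_N=\la x,gx\ra .
\ee

\begin{lemma}
\label{lem.cycle}
The chain $u_N$ is a cycle, and $2p\,u_N$ is a boundary. Moreover,
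\be
\label{triangular}
c_N(u_N)=1,\qquad c_{N'}(u_N)=0\quad\text{for } N'>N .
\ee
\end{lemma}

\begin{proof}
By~\eqref{words} and~\eqref{ginv}, we have $\partial u_N=\la gx\ra-\la x\ra=0$. If $y$ is a crossing outside the orbit of $x$, then
$$
\partial\la y,g^ix,g^{i+1}x\ra=u_N-\la y,g^{i+1}x\ra+\la y,g^ix\ra .
$$
Summing over $i\in\BZ/2p$ shows that $2p\,u_N$ is a boundary.

The links which occur in $c_{N'}(u_N)$ are obtained from $D_N$ by smoothing some of its crossings. Two components with linking number $\ell$ cross at least $2|\ell|$ times. So by~\eqref{pattern}, a diagram which contains an $N'$-necklace has at least $4p(N'+3)$ crossings.

If $N'>N$, there are therefore no terms. If $N'=N$, there is exactly one: no crossing is smoothed, and $\Lambda$ is the whole link. Its weight is $1$, its complement is empty, and the position of the ball at $gx$ exceeds that of the ball at $x$ by $1$.
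\end{proof}

\subsection{Proof of Theorem~\ref{thm.2}}
\label{sub.proof}

Fix $n\geq2$. For a configuration $X$ and a set $S$ of indices, let $X^S$ be obtained by keeping the balls with index in $S$, and replacing all the others by their $0$-smoothings. Define
$$
J:C_n(M)\longrightarrow C_2(M),\qquad J(X)=\sum_{i<j}(-1)^{i+j+1}X^{\{i,j\}} .
$$

Let $X$ be an $(n+1)$-configuration. Each term of $J(\partial X)$ singles out three balls $a<b<c$: one is removed by $\partial$ and two are kept by $J$. The sign of the term is $(-1)^{a+b+c}$ if the removed ball is $a$ or $c$, and the opposite sign if it is $b$. Thus
$$
J(\partial X)=\sum_{a<b<c}(-1)^{a+b+c}\,\partial\bigl(X^{\{a,b,c\}}\bigr).
$$
By Lemma~\ref{lem.cocycle}, the map $c_N\circ J$ vanishes on boundaries.

Let $\zeta=z_1$ if $p$ is odd, and $\zeta=z_2$ if $p=2$. By~\eqref{matrix}, modulo $p$ we have
$$
f_0(\zeta)=
\begin{cases}
2A^{-5}(A^4+1)& \text{if $p$ is odd},\\
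A^{-7}(A^3+1)^4& \text{if $p=2$}.
\end{cases}
$$
So $f_0(\zeta)$ is nonzero in every field $k$ of characteristic $p$ in which~\eqref{good} holds.

For a link $L\subset M$, consider
\be
v_N=L\cdot u_N\cdot\zeta^{\,n-2}\in C_n(M),\qquad N\geq3 .
\ee
By~\eqref{leibniz} and Lemma~\ref{lem.cycle}, $v_N$ is a cycle whose class is annihilated by $2p$.

We compute $c_{N'}(Jv_N)$. In a term of $Jv_N$ with $\{i,j\}\neq\{1,2\}$, one of the two remaining balls lies in a copy of $\zeta$. A full necklace would lie entirely in that copy. This is impossible, since the states of $\zeta$ have at most two crossings. So only $\{i,j\}=\{1,2\}$ contributes, and~\eqref{cprod} gives
\be
\label{final}
c_{N'}(Jv_N)=c_{N'}(u_N)\,f_0(\zeta)^{n-2}\,[L] .
\ee

Suppose that $k$ has characteristic $p$, that~\eqref{good} holds, and that $[L]\neq0$ in $K_0(M;k)$. Then the classes $v_N$ are linearly independent in $K_n(M;k)$. Indeed, take a nontrivial linear combination, and let $N'$ be the largest index with a nonzero coefficient. By~\eqref{triangular} and~\eqref{final}, the map $c_{N'}\circ J$ does not vanish on it. This proves (c).

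The $v_N$ are cycles over $R$, so under the same assumptions they are also independent in $K_n(M)\otimes_Rk$. For any $M$ we can take $k=\BF_3$, $A=-1$ and $L=\emptyset$, by~\eqref{trivial}. Hence $K_n(M)\otimes_R\BF_3$ is infinite dimensional, which proves (a).

For (b), Lemma~\ref{lem.empty} allows us to take $k=\BF_p(A)$ and $L=\emptyset$. Let $P\subset K_n(M)$ be the span of the classes $v_N$. Then $2pP=0$, and the $v_N$ are independent over the domain $R/(p)$ in $P/pP$.

If $p$ is odd, the classes $2v_N$ are annihilated by $p$ and freely generate an $R/(p)$-module.

If $p=2$, let $P[2]$ be the kernel of multiplication by $2$ on $P$. Since $4P=0$, there is an exact sequence of $R/(2)$-modules
$$
P[2]\longrightarrow P/2P\stackrel{2}{\longrightarrow}P[2].
$$
The middle term has infinite rank, hence so does $P[2]$. Thus $P[2]$ contains a free $R/(2)$-module of infinite rank. This completes the proof of Theorem~\ref{thm.2}.
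\qed

\subsection{An example}
\label{sub.example}

Take $M=S^3$, $n=2$ and $p$ odd. The states of a given configuration have bounded linking numbers, so only finitely many $c_N$ are nonzero on it. We obtain a map
$$
(c_N)_{N\geq3}:K_2(S^3)\longrightarrow\bigoplus_{N\geq3}R/(p).
$$
By~\eqref{triangular}, its restriction to the span of the classes $2u_N$ is triangular with invertible diagonal entries, and hence is an isomorphism. So $\bigoplus_{N\geq3}R/(p)$ is a direct summand of $K_2(S^3)$.

For $p=3$, the first class $2u_3$ comes from a chain of $18$ circles with $72$ crossings, and its annihilator in $R$ is exactly $(3)$. The bracket evaluations $f_\ve$ vanish on all of these classes, since they take values in the torsion-free module $R$.

\end{document}
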